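\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\nabla}
\newcommand{\DD}{\widetilde{\nabla}}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\widetilde{\Gamma}}
\newcommand{\Lap}{\widetilde{\triangle}}
\newcommand{\ev}{\textup{even}}
\newcommand{\triv}{\textup{trivial}}
\newcommand{\an}{\textup{an}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title[Refined Analytic Torsion and Spectral Symmetry]
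{Refined Analytic Torsion and Spectral Symmetry on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. 58J52.}

\begin{abstract}
B. Vertman defined a refined analytic torsion on compact manifolds with
boundary, proved that up to sign it is independent of the metric in the
interior, and computed its Ray-Singer norm. We give a short proof of these
results. The odd-signature operator of the construction has symmetric
spectrum, so no analysis of eta-invariants is needed, and one variation
formula does the rest. The proof also removes the sign indeterminacy.
\end{abstract}

\maketitle

\section{Introduction}

The refined analytic torsion of M. Braverman and T. Kappeler [BK1], [BK2] is
an element of the determinant line of a flat bundle over a closed oriented
manifold of odd dimension. For unitary bundles its modulus is governed by the
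Ray-Singer torsion, and its phase by the eta-invariant of the odd-signature
operator.

B. Vertman [V1] constructed a version $\rho_\an(\D)$ for manifolds with
boundary, using the odd-signature operator $\B$ of the sum of the relative and
the absolute de Rham complex. Gluing formulas for it are studied in [V2] and
[BV]. The main result of [V1] has three parts.
\begin{enumerate}[(A)]
\item The graded determinant of $\B$ exists, and $\rho_\an(\D)$ is independent
of the spectral parameter, the Agmon angle and the Hermitian metric.
\item Up to sign, $\rho_\an(\D)$ is independent of the Riemannian metric in
the interior [V1, Corollary 4.9]. No sign occurs for bundles of even rank with
product structures near the boundary [V1, Proposition 5.4].
\item The Ray-Singer norm of $\rho_\an(\D)$ is $1$ if the Hermitian metric is
flat, and is $\exp(\pi\im\eta(\B_\ev))$ if the structures are product near the
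boundary [V1, Theorems 5.2 and 5.3].
\end{enumerate}

The original proof of (A) and (B) uses the theorems of P. Gilkey and L. Smith
[GS1], [GS2] on the regularity and the variation of eta-functions of boundary
value problems. It also uses a variation formula from [BK2] and a parity count
of eigenforms. The non-unitary case of (C) is deduced from the norm theorem
for closed manifolds [BK2, Theorem 11.3]. The eta-invariant remains present in
later work. R.-T. Huang [H] carries it along in his comparison of
$\rho_\an(\D)$ with the torsion of S. Cappell and E. Miller [CM], and Huang
and Y. Lee [HL] analyze it by a deformation method.

We prove (A), (B) and (C) in Proposition \ref{well-defined}, Theorem
\ref{invariance} and Theorem \ref{norm}. We obtain (B) with no sign for every
flat bundle, and we find that the norm in (C) equals $1$ in both cases. The
only analytic input is the classical elliptic theory of Laplace type
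operators, which is needed already to define zeta-determinants. From [BK2] we
quote only a sign convention for finite-dimensional complexes.

Several of our tools come from earlier work. The torsion $\tau$ of Section
\ref{anomaly} is that of [CM] and [H], formed here with two independent flat
connections. Versions of its relation to the refined torsion are in [BK3] and
[H]. Its variation is computed as in [RS]; compare [BK2, Lemma 9.2] and [CM].
The rotation in Section \ref{RS} is an idea of [BK2, Section 11], and the
closed double is used as in [V1]. That an anticommuting involution annihilates
an eta-function is classical, but we know of no earlier application of this
fact to $\B$.

\section{Motivation for the simplified proof}

In Vertman's complex the differential preserves the two summands and the
chirality operator interchanges them. Changing the sign of one summand
therefore conjugates $\B$ to $-\B$. Hence the eta-function is identically
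zero, and the graded zeta-function is an elementary factor times a combination
of zeta-functions of $\B^2$. This disposes of the Gilkey-Smith theory. It also
disposes of the reductions modulo $\Z$, which were the source of the sign in
(B).

What remains is a torsion $\tau(d,\delta)$ of two differentials $d$ and
$\delta$. When $\delta$ is conjugated by a family of bundle automorphisms,
$\tau$ changes by a local term, which in odd dimensions lives on the boundary.
A change of the Riemannian metric is such a conjugation, and this gives (B).
The rotation of a connection into its dual is another, and this gives (C). In
the second step the duality theorem of [BK2, Section 10] is replaced by taking
an adjoint.

\section{Construction of the refined torsion element}\label{construction}

Throughout, $(M,g^M)$ is a compact connected oriented Riemannian manifold of
dimension $m=2r-1$, with possibly empty boundary
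$\iota:\partial M\hookrightarrow M$. We fix a flat complex vector bundle
$(E,\D)$ and an arbitrary Hermitian metric $h^E$. The dual flat connection
$\D'$ is determined by $Yh^E(e,f)=h^E(\D_Ye,f)+h^E(e,\D'_Yf)$.

Let $\D_{\min}$ be the $L^2$-closure of the twisted exterior derivative on
forms with compact support in the interior, and let $\D_{\max}$ be its
distributional extension. On $k$-forms put $\G=i^r(-1)^{k(k+1)/2}*$. This is a
unitary involution. Following [V1], define on $L^2_*(M,E\oplus E)$
\[
\DD=\begin{pmatrix}\D_{\min}&0\\0&\D_{\max}\end{pmatrix},\qquad
\GG=\begin{pmatrix}0&\G\\ \G&0\end{pmatrix},\qquad
\B=\GG\DD+\DD\GG .
\]
The formal adjoint of $\D$ is $\G\D'\G$, and taking adjoints interchanges
minimal and maximal extensions. Thus
\begin{equation}\label{adjoint}
\DD^*=\GG\,\DD'\,\GG .
\end{equation}

\begin{defn}
The flat pair of two flat connections $\D_1,\D_2$ on the same Hermitian bundle
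is $(d,\delta)=(\DD_1,\GG\DD_2\GG)$. Its Laplacian is
$L=(d+\delta)^2=d\delta+\delta d$.
\end{defn}

For the pair of $(\D,\D)$ we have $\B=\GG(d+\delta)=(d+\delta)\GG$, so
$L=\B^2$. For the pair of $(\D,\D')$ we have $\delta=d^*$, and $L$ is the
Hodge Laplacian
$\Lap=\triangle_{\textup{rel}}\oplus\triangle_{\textup{abs}}$.

In general $\delta-d^*$ is a bundle map by \eqref{adjoint}. Hence $d+\delta$
has the same domain as the self-adjoint Gauss-Bonnet operator $d+d^*$, namely
the Sobolev space
\[
\W=\{\omega_1\oplus\omega_2\in H^1:\ \iota^*\omega_1=0,\
\iota^*(*\omega_2)=0\}.
\]
The operator $L$ and its boundary conditions
$\omega\in\W$, $(d+\delta)\omega\in\W$ have the same principal parts as for
the Hodge Laplacian. So $L$ is strongly elliptic with respect to
$\C\setminus\R^+$, see [Gi, Section 1.11], and $\dom(L)\subset H^2$.

We write $N$ for multiplication by the form degree, and $\Str$, $\sdet$ for
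the supertrace and superdeterminant with respect to its parity. The following
facts are classical; see [Ag], [Se1], [Se2] and the books [Gi], [Gr].

\begin{thm}\label{seeley}\textup{[S. Agmon, R. Seeley]}
Let $L$ be a degree-preserving operator of Laplace type on bundle-valued forms
over a compact manifold of odd dimension, with differential boundary
conditions that are strongly elliptic with respect to $\C\setminus\R^+$.
\begin{enumerate}[\upshape (i)]
\item $L$ has compact resolvent. Outside any open sector around $\R^+$ it has
finitely many eigenvalues, and its resolvent is $O(|z|^{-1})$ at infinity.
\end{enumerate}
For $\lambda\ge0$ let $\Pi$ be the spectral projection onto the sum $C$ of the
generalized eigenspaces $V_z$ with $|z|\le\lambda$. Choose a cut, that is, a
ray of angle $\vartheta\in(-2\pi,0)$ containing no eigenvalue with
$|z|>\lambda$. Let $L^{-s}$ be zero on $C$, and on $\ker\Pi$ let it be the
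complex power with $\vartheta<\arg z<\vartheta+2\pi$.
\begin{enumerate}[\upshape (i)]
\setcounter{enumi}{1}
\item For $\re s\gg0$ the operator $L^{-s}$ is of trace class, and its trace
in each degree is the absolutely convergent sum over the eigenvalues. For a
smooth bundle endomorphism $A$, the function $\Str(AL^{-s})$ continues
meromorphically to $\C$ and is regular at zero. The number
\[
a(A,L):=\Str(AL^{-s})|_{s=0}+\Str(A\Pi)
\]
is the integral over the boundary of a density which is determined by the jets
of $A$, $L$ and the boundary conditions, and is linear in $A$. There is no
interior term, because the dimension is odd.
\item For a smooth family $L_u$ with fixed domain, the resolvent estimate is
locally uniform in $u$. While no eigenvalue meets the circle $|z|=\lambda$ or
the cut outside it, $\Pi$ and the continuations in \textup{(ii)} are smooth in
$u$, and $\partial_u\Str(NL^{-s})=-s\Str(N\dot LL^{-s-1})$ for $\re s\gg0$.
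\end{enumerate}
\end{thm}

Let $L$ be the Laplacian of a flat pair. If $(L-z)\omega=f\in\dom(d)$, then
$\delta d\omega=f+z\omega-d\delta\omega$ lies in $\dom(d)$, so
$d\omega\in\dom(L)$ and $(L-z)d\omega=df$. Thus the resolvent commutes with
$d$, and likewise with $\delta$. On $\dom(d)$ we get
\[
1-\Pi=d\,(\delta L^{-1})+(\delta L^{-1})\,d ,
\]
and the same holds with $d$ and $\delta$ interchanged. So $\Pi$ induces the
identity on the homologies $H(d)$ and $H(\delta)$, and both are computed by
the finite-dimensional space $C$.

For $z\ne0$ put $V_z^+=V_z\cap\ker\delta$ and $V_z^-=V_z\cap\ker d$. Since
$L=\delta d+d\delta$ is invertible on $V_z$, we have $V_z=V_z^+\oplus V_z^-$,
and $d:V^+_z\to V^-_z$ is bijective. A basis vector $v\in V_z^+$ of degree $k$
and its image $dv$ together contribute $(-1)^k$ to $-\Str(N|_{V_z})$. Hence
\begin{equation}\label{Z}
Z(s):=-\Str(NL^{-s})=\Str(L^{-s}|_{\ker\delta})
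=\sum_{|z|>\lambda}\bigl(\dim V_z^{+,\ev}-\dim V_z^{-,\ev}\bigr)z^{-s}.
\end{equation}

For the rest of this section $(d,\delta)$ is the pair of $(\D,\D)$. Then $\B$
acts as $\GG d$ on $V_z^+$ and as $d\GG$ on $V_z^-$, and it preserves
$V_z^{\pm,\ev}$. Let $\B^+$ and $\B^-$ be its restrictions to the even forms
in $\ker\Pi\cap\ker\delta$ and $\ker\Pi\cap\ker d$. Let $\theta\in(-\pi,0)$ be
an Agmon angle, so that its ray contains no eigenvalue of $\B|_{\ker\Pi}$.
Taking all powers with $\theta<\arg<\theta+2\pi$, and counting eigenvalues
$\mu$ with algebraic multiplicity, one defines for $\re s\gg0$
\begin{align*}
\zeta_{gr}(s)&=\sum_{\mu\in\textup{Spec}\,\B^+}\mu^{-s}
-\sum_{\mu\in\textup{Spec}\,\B^-}(-\mu)^{-s},\\
\eta(s)&=\sum_{\re\mu>0}\mu^{-s}-\sum_{\re\mu<0}(-\mu)^{-s}.
\end{align*}
In the second line $\mu$ runs over the spectrum of the restriction $\B_\ev$ of
$\B$ to even forms, and $\theta$ is an Agmon angle for $\lambda=0$. The
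eta-invariant is $\eta(\B_\ev)=\frac12(\eta(0)+m_+-m_-+m_0)$. Here $m_\pm$
count the eigenvalues on the positive and negative imaginary half-axes, and
$m_0$ is the multiplicity of zero.

\begin{thm}\label{symmetry}
The function $\eta(s)$ vanishes identically, and $\eta(\B_\ev)=m_0/2$. The
angle $2\theta$ defines a cut for $L$, and with this cut
\[
\zeta_{gr}(s)=\tfrac12(1+e^{-i\pi s})\,Z(s/2).
\]
In particular $\zeta_{gr}$ is meromorphic on $\C$ and regular at zero.
\end{thm}

\begin{proof}
The involution $J(\omega_1\oplus\omega_2)=\omega_1\oplus(-\omega_2)$ preserves
degrees, commutes with $\DD$ and anticommutes with $\GG$. So it commutes with
$d$, $\delta$ and $L$, and anticommutes with $\B$. Therefore $\mu$ and $-\mu$
have the same multiplicity for $\B$ on each space $V_z^{\pm,\ev}$. This gives
$\eta(s)=0$ and $m_+=m_-$.

Both square roots of an eigenvalue $z$ of $L$ are eigenvalues of $\B$. If
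$|z|>\lambda$, neither lies on the ray of angle $\theta$, so we may call them
$\pm\mu$ with $\theta<\arg\mu<\theta+\pi$. Then $\arg z=2\arg\mu$ and
$\mu^{-s}+(-\mu)^{-s}=(1+e^{-i\pi s})z^{-s/2}$. Each of the two roots accounts
for half the dimension of $V_z^{\pm,\ev}$. Now sum over $z$ and use \eqref{Z}.
\end{proof}

A homogeneous basis $\mathbf b$ of a finite-dimensional graded space $C$
determines, up to sign, an element $[\mathbf b]$ of
$\Det C=\bigotimes_k(\det C^k)^{(-1)^k}$. Let $\partial$ be a differential of
degree $\pm1$ on $C$. We call $\mathbf b$ \emph{adapted} to $\partial$ if it
has the form $\{a_i,\partial a_i,h_j\}$ with $\partial h_j=0$. The standard
isomorphism $\phi_\partial:\Det C\to\Det H(\partial)$ sends the element of an
adapted basis to $\pm[\{h_j\}]$, see [Mi].

The involution $\GG$ acts on $C=\textup{Image}\,\Pi$ and interchanges even and
odd degrees. Choose a homogeneous basis $\mathbf c$ which it permutes. Up to
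sign, $[\mathbf c]$ does not depend on this choice. The refined torsion of $C$
is
\[
\rho_{[0,\lambda]}=\pm\phi_d[\mathbf c]\in\Det H(\DD).
\]
The sign is fixed in [BK2] by ordering the bases of $C^k$ and $C^{m-k}$
compatibly with $\GG$, and inserting a factor that depends only on the
dimensions of the spaces $C^k$ and $H^k$.

\begin{prop}\label{well-defined}
The element
\begin{equation}\label{rho}
\rho:=e^{-\zeta_{gr}'(0)}\rho_{[0,\lambda]}
=\exp\Bigl(-\tfrac12Z'(0)+\tfrac{i\pi}2Z(0)\Bigr)\rho_{[0,\lambda]}
\end{equation}
is independent of $h^E$, $\theta$ and $\lambda$.
\end{prop}

\begin{proof}
The equality follows from Theorem \ref{symmetry}. All Hermitian metrics give
equivalent $L^2$-norms, hence the same operators. By Theorem \ref{seeley}\,(i),
only finitely many eigenvalues lie between two Agmon angles, so a change of
$\theta$ changes $\zeta'_{gr}(0)$ by an element of $2\pi i\Z$.

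An increase of $\lambda$ replaces $C$ by $C\oplus V$, where $V$ is a finite
sum of spaces $V_z$ with $z\neq0$. It divides $e^{-\zeta'_{gr}(0)}$ by
\[
q=\det(\B|_{V^{+,\ev}})/\det(-\B|_{V^{-,\ev}}).
\]
Take homogeneous bases $\{a_i\}$ of $V^{+,\ev}$ and $\{b_j\}$ of $V^{-,\ev}$.
The basis $\{a_i,\GG a_i,\GG b_j,b_j\}$ of $V$ is permuted by $\GG$, while
$\{a_i,\GG\B a_i,\GG b_j,\B b_j\}$ is adapted to $d$. Comparing them shows
that $\rho_{[0,\lambda]}$ is multiplied by $\pm q$. With the sign convention
above, the factor is $+q$ by [BK2, Proposition 5.10].
\end{proof}

\section{Variation Formula and Metric Independence}\label{anomaly}

For any flat pair we define, up to sign, the Cappell-Miller torsion
\[
\tau(d,\delta):=e^{-Z'(0)}\,\phi_d\circ\phi_\delta^{-1}:\
\Det H(\delta)\longrightarrow\Det H(d),
\]
where $\phi_d$ and $\phi_\delta$ are formed on $C$. It is multiplicative under
direct sums of pairs.

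For the pair of $(\D,\D)$, the operator $\GG$ carries $d$ to $\delta$ and
reverses parity. Hence $[\mathbf h]^{-1}\mapsto\pm[\GG\mathbf h]$ defines a
linear isomorphism $\GG:(\Det H(d))^{-1}\to\Det H(\delta)$. We may then view
$\tau(d,\delta)\circ\GG$ as an element of $(\Det H(d))^{\otimes2}$.

\begin{lemma}\label{square}
The torsion $\tau(d,\delta)$ is independent of the cut and of $\lambda$. For
the pair of $(\D,\D)$,
\begin{equation}\label{tau-rho}
\tau(d,\delta)\circ\GG=\pm e^{-i\pi Z(0)}\,\rho\otimes\rho .
\end{equation}
\end{lemma}

\begin{proof}
A change of the cut changes $Z'(0)$ by an element of $2\pi i\Z$. Suppose that
an increase of $\lambda$ adds $V$ to $C$, and let $\{a_i\}$ be a homogeneous
basis of $V^+$. Then $\{a_i,da_i\}$ is adapted to $d$, and $\{La_i,da_i\}$ is
adapted to $\delta$. So $\phi_d\phi_\delta^{-1}$ is multiplied by
$\pm\sdet(L|_{V^+})$. By \eqref{Z}, $e^{-Z'(0)}$ is divided by
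$\sdet(L|_{V^+})$.

For the pair of $(\D,\D)$, the operator $\GG$ takes $d$-adapted bases of $C$
to $\delta$-adapted ones. Thus
$\phi_\delta[\GG\mathbf b]=\pm\GG\bigl((\phi_d[\mathbf b])^{-1}\bigr)$ for
$d$-adapted $\mathbf b$. Both sides scale alike under a change of basis, so
this holds for all $\mathbf b$. Taking $\mathbf b=\mathbf c$ gives
$\phi_d\phi_\delta^{-1}\circ\GG=\pm\rho_{[0,\lambda]}\otimes\rho_{[0,\lambda]}$.
Now apply \eqref{rho}.
\end{proof}

The next formula will be used twice. The Riemannian metric is allowed to
depend on the parameter.

\begin{prop}\label{variation}
Let $(d,\delta_u)$ be a smooth family of flat pairs with
$\delta_u=G_u\delta_0G_u^{-1}$, where $G_u$ is a smooth family of
degree-preserving bundle automorphisms. Assume that $\W$ and $\dom(L_u)$ are
independent of $u$ and are mapped onto themselves by $G_u$. Then, with
$A=\dot G_uG_u^{-1}$,
\[
\partial_u\log\bigl(\tau(d,\delta_u)\circ G_u\bigr)=a(A,L_u).
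\]
Here $\tau(d,\delta_u)\circ G_u$ is a map between the fixed lines
$\Det H(\delta_0)$ and $\Det H(d)$.
\end{prop}

\begin{proof}
After moving the base point, we may work at $u=0$ and assume $G_0=1$. Choose
$\lambda>0$ and the cut so that Theorem \ref{seeley}\,(iii) applies near
$u=0$.

For small $u$, the map $\Pi_u:C_0\to C_u$ is an isomorphism of $d$-complexes
inducing the identity on $H(d)$. Likewise
$\Pi_uG_u:(C_0,\delta_0)\to(C_u,\delta_u)$ is an isomorphism inducing $G_u$ on
homology. So $\phi_d\phi_{\delta_u}^{-1}\circ G_u$ is its value at $u=0$ times
the superdeterminant of
\[
(\Pi_u|_{C_0})^{-1}\Pi_uG_u|_{C_0}=1+u\,\Pi_0A|_{C_0}+O(u^2).
\]
Its logarithmic derivative is therefore $\Str(A\Pi_0)$.

We turn to $Z$ and drop the index $0$. Put $Q=L^{-s-1}$ with $\re s\gg0$. Let
$S$ be $d$ or $\delta$, and let $T$ be an odd first order differential
operator mapping $\dom(L)$ into $\W$. Then
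\begin{equation}\label{cyclic}
\Str(STQ)=\Str\bigl((SL^{-1})(TL^{-s})\bigr)=-\Str(TSQ).
\end{equation}
Indeed, $S$ commutes on $\W$ with the powers of $L$, the operator $SL^{-1}$ is
bounded, and $TL^{-s}$ and $STL^{-s}$ are of trace class.

We have $\dot L=dX+Xd$ with $X=A\delta-\delta A$, and $Nd=d(N+1)$. The map $A$
preserves $\W$ and $\dom(L)$, and $d,\delta$ map $\dom(L)$ into $\W$. So
\eqref{cyclic} applies to $(S,T)=(d,(N+1)X)$ and to $(S,T)=(\delta,Ad)$. Using
it in this order, we obtain
\[
\Str(N\dot LQ)=-\Str(XdQ)=-\Str\bigl(A(\delta d+d\delta)Q\bigr)
=-\Str(AL^{-s}).
\]
Hence $\partial_uZ(s)=-s\Str(AL^{-s})$. By continuation to $s=0$, the
logarithmic derivative of $e^{-Z'(0)}$ is $\Str(AL^{-s})|_{s=0}$. The two
contributions add up to $a(A,L)$.
\end{proof}

Let $\B_\triv$ and $Z_\triv$ denote $\B_\ev$ and $Z$ for the trivial flat line
bundle, with $\lambda=0$. Put $\xi'_\triv=-\frac12Z_\triv(0)$.

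\begin{defn}\textup{[V1]}
The refined analytic torsion is
\[
\rho_\an(\D):=\rho\cdot
\exp\bigl[i\pi\,\textup{rk}(E)\,(\eta(\B_\triv)+\xi'_\triv)\bigr]
\in\Det H(\DD).
\]
\end{defn}

\begin{thm}\label{invariance}
Two Riemannian metrics that agree near $\partial M$ give the same element
$\rho$ and the same element $\rho_\an(\D)$.
\end{thm}

\begin{proof}
Join the metrics by a segment $g^M_u$, and let $(d,\delta_u)$ be the
corresponding pairs of $(\D,\D)$. Then $\delta_u=G_u\delta_0G_u^{-1}$ with
$G_u=\GG_u\GG_0$. Near $\partial M$ we have $G_u=1$ and $L_u=L_0$, so
Proposition \ref{variation} applies. By Theorem \ref{seeley}\,(ii),
$a(A,L_u)=0$ and $a(N,L_u)$ is constant. Consequently
\[
\tau(d,\delta_u)\circ\GG_u=\tau(d,\delta_u)\circ G_u\circ\GG_0
\]
is constant up to sign.

Near a given $u_0$, fix $\lambda>0$ and the cut $2\theta$ so that Theorem
\ref{seeley}\,(iii) applies. Then
\begin{equation}\label{Z0}
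Z_u(0)=\Str(N\Pi_u)-a(N,L_u)
\end{equation}
is constant. By \eqref{tau-rho}, the quotient $\rho_u/\rho_{u_0}$ is a fourth
root of unity. It is also continuous in $u$: the scalar factor in \eqref{rho}
is smooth, and $\Pi_u$ identifies $\rho_{u,[0,\lambda]}$ with the refined
torsion of the fixed complex $(C_{u_0},d)$ for a continuous family of
involutions. So $\rho_u$ is locally constant, hence constant.

For the trivial bundle, $L=\Lap$ is self-adjoint and its kernel is isomorphic
to the cohomology. Thus $\eta(\B_\triv)$ is constant by Theorem
\ref{symmetry}, and $\xi'_\triv$ is constant by \eqref{Z0} with $\lambda=0$.
\end{proof}

\section{Computation of the Ray-Singer norm}\label{RS}

If $\partial$ is either member of a flat pair, Hodge theory identifies
$H(\partial)$ with $\ker\partial\cap\ker\partial^*$. The $L^2$-product then
gives a norm $|\cdot|$ on $\Det H(\partial)$, and $\tau(d,\delta)$ has an
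operator norm $|\tau(d,\delta)|$. The Ray-Singer norm on $\Det H(\DD)$, in the
convention of [BK2] and [V1], is
\[
\|\cdot\|^{RS}=T^{RS}\cdot|\cdot|,\qquad
T^{RS}=\exp\bigl(\tfrac12Z_{\Lap}'(0)\bigr),
\]
where $Z_{\Lap}$ is the function \eqref{Z} for $L=\Lap$ and $\lambda=0$.

If $(d,\delta)$ is the pair of $(\D_1,\D_2)$, then $(\delta^*,d^*)$ is the
pair of $(\D_2',\D_1')$ by \eqref{adjoint}.

\begin{lemma}\label{duality}
Every flat pair satisfies $|\tau(\delta^*,d^*)|=|\tau(d,\delta)|$.
\end{lemma}

\begin{proof}
Since $d+\delta$ is a bounded perturbation of $d+d^*$, its adjoint is
$\delta^*+d^*$, and the Laplacian of $(\delta^*,d^*)$ is $L^*$. In each degree
the eigenvalues of $L^*$ are the conjugates of those of $L$. So $|e^{-Z'(0)}|$
is the same for both pairs.

The $L^2$-product pairs the images of $\Pi$ and $\Pi^*$ perfectly. Let
$\mathbf b$ and $\mathbf b^*$ be dual homogeneous bases of these spaces, and
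let $\partial$ be $d$ or $\delta$. If $\mathbf b$ is adapted to $\partial$,
then $\mathbf b^*$ is adapted to $\partial^*$, and the two resulting bases of
$\ker\partial\cap\ker\partial^*$ are dual. Hence
\[
\bigl|\phi_\partial[\mathbf b]\bigr|\cdot
\bigl|\phi_{\partial^*}[\mathbf b^*]\bigr|=1 .
\]
A change of basis scales the two factors inversely, so this holds for every
$\mathbf b$. Dividing the identity for $d$ by the one for $\delta$ gives
$|\phi_d\phi_\delta^{-1}|=|\phi_{\delta^*}\phi_{d^*}^{-1}|$.
\end{proof}

We say that the structures are \emph{product} if, on a collar
$[0,\epsilon)\times\partial M$, we have $g^M=dx^2\oplus g^{\partial M}$ and
$(E,\D,h^E)$ is pulled back from $\partial M$. This is the assumption of
product metrics and temporal gauge in [V1].

\begin{thm}\label{norm}
If $h^E$ is flat, or if the structures are product, then
\[
\|\rho_\an(\D)\|^{RS}=1=\exp\bigl(\pi\im\eta(\B_\ev)\bigr).
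\]
\end{thm}

\begin{proof}
The second equality follows from Theorem \ref{symmetry}. Let $(d,\delta)$ be
the pair of $(\D,\D)$. The numbers $\eta(\B_\triv)$ and $Z_\triv(0)$ are real
by self-adjointness. In a local parallel frame, $L$ with its boundary
conditions is a sum of copies of the operator for the trivial bundle. By
Theorem \ref{seeley}\,(ii), $Z(0)$ therefore differs from
$\textup{rk}(E)Z_\triv(0)$ by an integer, and is real too. Since $\GG$ is
unitary, \eqref{tau-rho} gives
\[
|\rho_\an(\D)|^2=|\rho|^2=|\tau(d,\delta)|.
\]
Taking $\lambda=0$ shows that $|\tau(d,d^*)|=(T^{RS})^{-2}$. So we have to
prove
\begin{equation}\label{goal}
|\tau(d,\delta)|=|\tau(d,d^*)|.
\end{equation}
If $h^E$ is flat, then $\delta=d^*$ and we are done.

Suppose that the structures are product. On the bundle $E\oplus E$ consider
the flat pairs of
\[
\D_1=\D\oplus\D',\qquad \D_2=G_u(\D\oplus\D')G_u^{-1},\qquad
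G_u=\begin{pmatrix}\cos u&-\sin u\\ \sin u&\cos u\end{pmatrix},
\]
with Laplacians $L_u$. At $u=0$ the pair is $(d,\delta)\oplus(\delta^*,d^*)$.
At $u=\pi/2$ it is $(d,d^*)\oplus(\delta^*,\delta)$.

All these connections are pulled back from $\partial M$ on the collar. They
extend by reflection to the closed double $M\cup_{\partial M}M$, where the
elliptic operator $\D_1+\G\D_2\G$ commutes with the reflection. Restriction to
$M$ identifies the anti-invariant $H^1$-forms on the double with the
$H^1$-forms satisfying $\iota^*\omega=0$. It identifies the invariant ones
with those satisfying $\iota^*(*\omega)=0$. In this way $\W$ and $\dom(L_u)$
become the spaces $H^1$ and $H^2$ of the double, $L_u$ becomes a Laplace type
operator there, and $G_u$ remains a constant matrix. So Proposition
\ref{variation} applies, and $a(A,L_u)=0$ because the double has no boundary.
As $G_u$ is unitary, it induces isometries on homology. We conclude that
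\[
|\tau(d,\delta)|\cdot|\tau(\delta^*,d^*)|
=|\tau(d,d^*)|\cdot|\tau(\delta^*,\delta)| .
\]
The left side is $|\tau(d,\delta)|^2$ by Lemma \ref{duality}. The Laplacian of
$(\delta^*,\delta)$ is the self-adjoint operator $\GG\Lap\GG$. Since $\GG$ is
odd, $\GG N\GG=m-N$ and $\Str\Lap^{-s}=0$, its function $Z$ for $\lambda=0$
equals $Z_{\Lap}$. So the right side is $|\tau(d,d^*)|^2$, which proves
\eqref{goal}.
\end{proof}

\section{Concluding Remarks}

\emph{Scope of the Symmetry}

Theorem \ref{symmetry} depends on the presence of both summands. If $M$ is
closed, then $\B$ is conjugate to the direct sum of the operator of [BK2] and
its negative. The eta-invariant that enters the Braverman-Kappeler torsion of
$M$ cancels in this sum, apart from the contribution of the kernel, and our
argument says nothing about it.

\emph{Non-product Structures}

The product assumption entered only in the last proof, where it keeps the
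domain of $L_u$ fixed and makes $a(A,L_u)$ vanish. To treat a non-flat $h^E$
without it, one would have to allow a varying domain and evaluate this
boundary term. That case lies outside the result of [V1], and we have not
treated it here.

\section{References}

[Ag] S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general
elliptic boundary value problems}, Comm. Pure Appl. Math. 15, 119--147 (1962)

[BK1] M. Braverman, T. Kappeler, \emph{Refined analytic torsion},
J. Differential Geom. 78, 193--267 (2008)

[BK2] M. Braverman, T. Kappeler, \emph{Refined analytic torsion as an element
of the determinant line}, Geom. Topol. 11, 139--213 (2007)

[BK3] M. Braverman, T. Kappeler, \emph{A canonical quadratic form on the
determinant line of a flat vector bundle}, arXiv:0710.1232 (2007)

[BV] M. Braverman, B. Vertman, \emph{Refined analytic torsion as analytic
function on the representation variety and applications}, arXiv:1307.4912
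(2013)

[CM] S. E. Cappell, E. Y. Miller, \emph{Complex valued analytic torsion for
flat bundles and for holomorphic bundles with $(1,1)$ connections},
arXiv:0810.4833 (2008)

[Gi] P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the
Atiyah-Singer Index Theorem}, second edition, CRC Press (1995)

[Gr] G. Grubb, \emph{Functional Calculus of Pseudodifferential Boundary
Problems}, second edition, Birkh\"auser (1996)

[GS1] P. Gilkey, L. Smith, \emph{The eta invariant for a class of elliptic
boundary value problems}, Comm. Pure Appl. Math. 36, 85--131 (1983)

[GS2] P. Gilkey, L. Smith, \emph{The twisted index problem for manifolds with
boundary}, J. Differential Geom. 18, 393--444 (1983)

[H] R.-T. Huang, \emph{Cappell-Miller analytic torsion for manifolds with
boundary}, arXiv:0912.4314 (2009)

[HL] R.-T. Huang, Y. Lee, \emph{The comparison of two constructions of the
refined analytic torsion on compact manifolds with boundary}, arXiv:1208.1566
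(2012)

[Mi] J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72, 358--426
(1966)

[RS] D. B. Ray, I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian
manifolds}, Adv. Math. 7, 145--210 (1971)

[Se1] R. Seeley, \emph{The resolvent of an elliptic boundary problem},
Amer. J. Math. 91, 889--920 (1969)

[Se2] R. Seeley, \emph{Analytic extension of the trace associated with
elliptic boundary problems}, Amer. J. Math. 91, 963--983 (1969)

[V1] B. Vertman, \emph{Refined analytic torsion on manifolds with boundary},
arXiv:0808.0416 (2008)

[V2] B. Vertman, \emph{Gluing formula for refined analytic torsion},
arXiv:0808.0451 (2008)

\end{document}
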